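\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Green's function asymptotics by scaling]{A short proof of the Green's function asymptotics for periodic elliptic operators on abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Kha's asymptotic formulae for the Green's function of a periodic self-adjoint elliptic operator on an abelian covering of a compact manifold, inside a spectral gap and at its edge. One argument covers both cases. A mean value property expresses the Green's function exactly as a Fourier integral with one singular point, and a rescaling turns its asymptotics into a Taylor expansion. No parameter-dependent pseudodifferential calculus, Weierstrass preparation or saddle point method is needed. Inside the gap, the remainder estimate improves by half a power of the distance.
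\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

For a periodic elliptic operator of second order in $\bR^d$, the decay of the Green's function at energies up to the bottom of the spectrum is described in \cite{Bab,MT}. The counterpart for random walks can be found in \cite{NS,Woess}. The spectrum may also have finite gaps. Kuchment and Raich \cite{KR} found the asymptotics at a nondegenerate edge of such a gap, and Kha, Kuchment and Raich \cite{KKR} found them at nearby energies inside the gap. Kha \cite{Kha} extended both results to an operator $L$ on an abelian covering $X$ of a compact manifold, where the rank $d$ of the deck group takes the place of the dimension. With the edge placed at $0$ and the gap below it, his two main theorems concern the Green's function $G_\lambda(x,y)$ in the following situations.
\begin{itemize}
\item \textbf{Case I} (\textit{gap interior}): $d\ge2$, and $\lambda<0$ is close to $0$.
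\item \textbf{Case II} (\textit{gap edge}): $d\ge3$ and $\lambda=0$.
\end{itemize}

The proof in \cite{Kha} has three substantial components. The part of the resolvent that does not come from the band edge is estimated pointwise by constructing parametrices in a parameter-dependent pseudodifferential calculus. In Case I, the remaining scalar integral is handled by the Weierstrass preparation argument of \cite{KKR}, which follows \cite{Woess}. In Case II, it is handled by a separate expansion into homogeneous terms from \cite{KR}.

In this article, two observations replace these three components.

The first is that $G_\lambda$ solves a homogeneous elliptic equation in each variable away from the diagonal. On solutions, evaluation at $x$ is the inner product with an $L^2$ function $f_x$ supported near $x$. So $G_\lambda(x,y)$ \emph{equals} a matrix element of the resolvent. As a result, only $L^2$ operator norms of the fiber resolvents are needed, and their kernels are never examined.

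The second is that in both cases this matrix element is the Fourier transform of a function $m$ for which $\tau^2m(\delta_\tau k)$ is \emph{smooth across $\tau=0$}. Here $\delta_\tau$ is a parabolic dilation in Case I and the ordinary one in Case II. The smoothness passes to the Fourier transform, and the asymptotic formula is then Taylor's formula at $\tau=0$. Its leading term is the heat kernel in Case I and the Newtonian potential in Case II.

Several ingredients are borrowed. The Floquet reduction and the shift to complex quasimomenta follow \cite{MT,KR,KKR,Kha}; in particular, Lemma \ref{L:invert} is a variant of \cite[Proposition 4.1]{KKR}. The comparison with the Newtonian potential appears in \cite{KR}. The functions $f_x$ are reproducing kernels in the classical sense \cite{Ar}. The idea of splitting the singular integral over scales adapted to the singularity is due to Babillot \cite{Bab} (see also \cite{Bal,GH}), and the proof of Proposition \ref{P:scaling} uses a continuous form of her dyadic splitting. In Ballu's recent account \cite{Bal}, which treats random walks on $\bZ^d$ with finitely many internal states, the splitting removes error terms, and the main term is then found by Weierstrass preparation. Here the splitting gives the main term and the remainder together. A different unified treatment of the two regimes, for scalar convolution equations on $\bZ^d$, is due to Liu and Slade \cite{LS}.

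No statement from these papers is used in our proofs. Beyond elementary Fourier analysis, we rely on interior elliptic regularity, the basic properties of the Floquet transform, and perturbation theory for a simple eigenvalue.

Section 2 fixes the setting, and Section 3 states the theorems. In Section 4 the Green's function is written as a Fourier integral. Section 5 states two facts about such integrals, and Section 6 deduces the theorems from them. The two facts are proved in Section 7. Section 8 contains final remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions and preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Abelian coverings and additive functions}
Let $X$ be a connected Riemannian manifold on which a finitely generated abelian group of rank $d$ acts by isometries, freely, properly discontinuously and co-compactly. As in \cite{Kha}, we pass to a subgroup of finite index and take the group to be $\bZ^d$. Put $M=X/\bZ^d$. Functions on $M$ are identified with periodic functions on $X$. The inner products of $L^2(X)$ and $L^2(M)$ are written $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, and are linear in the first argument.

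We fix an \textbf{additive function}, that is, a smooth map $h:X\to\bR^d$ such that
\[
h(\gamma\cdot x)=h(x)+\gamma,\qquad \gamma\in\bZ^d .
\]
Its differential is periodic, so $h$ is Lipschitz. In the other direction, the Riemannian distance satisfies
\begin{equation}\label{E:dist}
d_X(x,y)\le C\,(1+|h(x)-h(y)|).
\end{equation}
Indeed, fix $o\in X$. By co-compactness, $x$ and $y$ lie within a bounded distance of some points $\gamma\cdot o$ and $\gamma'\cdot o$. Then $h(x)-h(y)=\gamma-\gamma'+O(1)$, while the triangle inequality gives $d_X(\gamma\cdot o,\gamma'\cdot o)\le\sum_i|\gamma_i-\gamma_i'|\,d_X(o,e_i\cdot o)$.

\subsection{The operator and the assumptions}
Let $L$ be a second-order elliptic operator on $X$ with smooth coefficients, which is symmetric, bounded below and commutes with $\bZ^d$. Its principal symbol is then positive, and $L$ is self-adjoint on $H^2(X)$ \cite{Sh}. We call $L$ \textbf{real} if it maps real functions to real functions. For $z\in\bC^d$, the \textbf{fiber operator}
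\[
L(z)=e^{-iz\cdot h}Le^{iz\cdot h}:H^2(M)\to L^2(M)
\]
is a polynomial in $z$, and
\begin{equation}\label{E:fiber}
L(z)^*=L(\bar z),\qquad L(z+2\pi\gamma)=e^{-2\pi i\gamma\cdot h}L(z)e^{2\pi i\gamma\cdot h}\quad(\gamma\in\bZ^d).
\end{equation}
The pairs $(z,\mu)$ for which $L(z)-\mu$ is invertible form an open set, on which the inverse is holomorphic. For real $k$, let $\lambda_1(k)\le\lambda_2(k)\le\cdots$ be the eigenvalues of $L(k)$. These \textbf{band functions} are continuous and $2\pi\bZ^d$-periodic, and the union of their ranges is $\sigma(L)$ \cite{K,KP}. We write $\cO=[-\pi,\pi]^d$.

The hypotheses are those of \cite{Kha}.

\medskip
\noindent\textbf{Assumption A.} \emph{For some index $j$ and some $k_0\in\cO$:}
\begin{itemize}
\item[\textbf{A1}] $\lambda_j(k_0)=0$;
\item[\textbf{A2}] $\min_{k\in\bR^d,\,i\ne j}|\lambda_i(k)|>0$;
\item[\textbf{A3}] \emph{$\lambda_j$ attains its minimum exactly on $k_0+2\pi\bZ^d$;}
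\item[\textbf{A4}] \emph{$H:=\Hess(\lambda_j)(k_0)$ is positive definite;}
\item[\textbf{A5}] $k_0\in\{0,\pi\}^d$.
\end{itemize}
\medskip

By \textbf{A1}--\textbf{A3}, small negative numbers lie outside $\sigma(L)$, the operator $L(k)$ is invertible for real $k\notin k_0+2\pi\bZ^d$, and $0$ is a simple eigenvalue of $L(k_0)$.

\subsection{The band function near the edge}
Assume \textbf{A1}--\textbf{A4}. Choose $\epsilon_0>0$ so that $L(k_0)$ has no eigenvalue other than $0$ in the disc $|\mu|\le\epsilon_0$. For complex $z$ near $k_0$, the Riesz projector
\[
P(z)=-\frac1{2\pi i}\oint_{|\mu|=\epsilon_0}(L(z)-\mu)^{-1}d\mu
\]
is holomorphic, has rank one, and satisfies $P(z)^*=P(\bar z)$. Hence (see \cite[Ch.~VII, \S1]{Ka}) there are $\rho\in(0,\pi)$ and $c>0$ such that the following holds on a neighborhood of
\[
V=\{k_0+k+i\beta:\ k,\beta\in\bR^d,\ |k|\le\rho,\ |\beta|\le\rho\}.
\]
\begin{itemize}
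\item[\textbf{(P1)}] The spectrum of $L(z)$ in the disc $|\mu|\le\epsilon_0$ is a single simple eigenvalue $\lambda_j(z)$. It continues the band function holomorphically, and $\lambda_j(\bar z)=\overline{\lambda_j(z)}$.
\item[\textbf{(P2)}] Let $\phi_z\in C^\infty(M)$ be any corresponding eigenfunction. Then $(\phi_z,\phi_{\bar z})\neq0$, and for $|\mu|<\epsilon_0$, $\mu\ne\lambda_j(z)$,
\[
(L(z)-\mu)^{-1}=\frac{P(z)}{\lambda_j(z)-\mu}+T(z,\mu),\qquad
P(z)u=\frac{(u,\phi_{\bar z})}{(\phi_z,\phi_{\bar z})}\,\phi_z .
\]
Here $T$ takes values in the bounded operators on $L^2(M)$ and is holomorphic for all such $z$ and all $|\mu|<\epsilon_0$.
\item[\textbf{(P3)}] $\Re\Hess(\lambda_j)(z)\ge2cI$.
\end{itemize}

Suppose in addition that $L$ is real and \textbf{A5} holds. Complex conjugation intertwines $L(k)$ and $L(-k)$ for real $k$, and $2k_0\in2\pi\bZ^d$. So $\lambda_j(k_0+k)$ is even in $k$, and this persists for complex $k$. Together with \textbf{(P1)}, this shows that
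\[
E(\beta):=\lambda_j(k_0+i\beta),\qquad|\beta|\le\rho,
\]
is real. Moreover $E(0)=0$, $\nabla E(0)=0$ and $\Hess(E)\le-2cI$. For small $\lambda<0$, the set $\{E\ge\lambda\}$ is therefore a convex body that contains $0$, lies in the ball $|\beta|^2\le|\lambda|/c$, and has a smooth boundary of positive curvature. The Gauss map of this boundary is a diffeomorphism. Thus each $s\in\bS^{d-1}$ determines a unique point $\beta_s$, depending smoothly on $s$, with
\begin{equation}\label{E:beta}
E(\beta_s)=\lambda,\qquad\nabla E(\beta_s)=-|\nabla E(\beta_s)|\,s\ne0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x,y\in X$ we write
\[
a=h(x)-h(y).
\]
By \eqref{E:dist}, $a\ne0$ when $d_X(x,y)$ is large. Let $\cP_s$ be the orthogonal projection of $\bR^d$ onto $s^\perp$. The determinant in \eqref{E:gap} is taken on $s^\perp$.

\begin{thm}[Gap interior]\label{T:gap}
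Let $d\ge2$, let $L$ be real, and assume \textbf{A1}--\textbf{A5}. Fix $\lambda<0$ sufficiently close to $0$. Then, with $s=a/|a|$, the Schwartz kernel of $(L-\lambda)^{-1}$ satisfies
\begin{equation}\label{E:gap}
\begin{split}
G_\lambda(x,y)={}&\frac{e^{a\cdot(ik_0-\beta_s)}}{(2\pi|a|)^{(d-1)/2}}\cdot
\frac{|\nabla E(\beta_s)|^{(d-3)/2}}{\det(-\cP_s\Hess(E)(\beta_s)\cP_s)^{1/2}}\\
&\times\frac{\phi_{k_0+i\beta_s}(x)\overline{\phi_{k_0-i\beta_s}(y)}}{(\phi_{k_0+i\beta_s},\phi_{k_0-i\beta_s})}
+e^{-a\cdot\beta_s}\,r(x,y),
\end{split}
\end{equation}
where $r(x,y)=O(d_X(x,y)^{-(d+1)/2})$ as $d_X(x,y)\to\infty$, uniformly in $x,y$, and hence in $s$.
\end{thm}

\begin{thm}[Gap edge]\label{T:edge}
Let $d\ge3$ and assume \textbf{A1}--\textbf{A4}.
\begin{enumerate}[i)]
\item There is an operator $R:L^2_{comp}(X)\to L^2_{loc}(X)$ such that
\[
\lim_{\varepsilon\downarrow0}\langle(L+\varepsilon)^{-1}f,g\rangle=\langle Rf,g\rangle,\qquad f,g\in L^2_{comp}(X).
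\]
\item As $d_X(x,y)\to\infty$, the Schwartz kernel of $R$ satisfies
\begin{equation}\label{E:edge}
\begin{split}
G_0(x,y)={}&\frac{\Gamma(\frac{d-2}2)\,e^{ia\cdot k_0}}{2\pi^{d/2}\sqrt{\det H}\,|H^{-1/2}a|^{d-2}}\cdot
\frac{\phi_{k_0}(x)\overline{\phi_{k_0}(y)}}{\|\phi_{k_0}\|^2_{L^2(M)}}\\
&+O(d_X(x,y)^{1-d}).
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
These are Theorems 3.1 and 3.4 of \cite{Kha}. The first is stated there with the bound $|r|\le Cd_X(x,y)^{-d/2}$ at large distances, with $C$ independent of $s$ and $h$. Our bound implies this with $C=1$ for every $h$. The admissible range of $\lambda$ is also independent of $h$. It is determined by the spectra of the operators $L(z)$, and a change of $h$ replaces each $L(z)$ by a similar operator.
\end{remark}

The two theorems are proved together, in three steps.
\begin{itemize}
\item \textbf{Step 1:} Matrix elements of the resolvent are written as integrals over a shifted Brillouin zone that contains one singular point.
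\item \textbf{Step 2:} Each value $G_\lambda(x,y)$ is identified with such a matrix element.
\item \textbf{Step 3:} The integral is rescaled around the singular point.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Floquet-Bloch reduction to a Fourier integral}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation}\label{N:cases}
Let $s\in\bS^{d-1}$. In Case I (the hypotheses of Theorem \ref{T:gap}), put $\beta=\beta_s$ and $w=2$. In Case II (those of Theorem \ref{T:edge}), put $\lambda=0$, $\beta=0$ and $w=1$. In both cases, set
\[
\zeta=k_0+i\beta,\qquad F(k)=\lambda_j(\zeta+k)-\lambda\quad(|k|\le\rho),
\]
so that $\lambda_j(\zeta)=\lambda_j(\bar\zeta)=\lambda$. For $\tau\in\bR$ and $k\in\bR^d$, define
\begin{gather*}
\delta_\tau k=\tau^w(k\cdot s)s+\tau\cP_sk,\qquad N=d-1+w,\\
q(k)=|k\cdot s|^{2/w}+|\cP_sk|^2 .
\end{gather*}
\end{notation}

The maps $\delta_\tau$ are symmetric, $\delta_\tau\delta_t=\delta_{\tau t}$, $\det\delta_\tau=\tau^N$, and $q(\delta_\tau k)=\tau^2q(k)$. So the volume of $\{q\le t^2\}$ is proportional to $t^N$. In either case, the restriction on $d$ says exactly that $N\ge3$. Consequently, \emph{$1/q$ is locally integrable}.

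In Case I, put $v=|\nabla E(\beta_s)|$ and $Q=-\Hess(E)(\beta_s)$. Then $\nabla\lambda_j(\zeta)=-i\nabla E(\beta_s)=ivs$ by \eqref{E:beta}. In Case II, put $v=0$ and $Q=H$. In both cases $Q$ is positive definite, and
\begin{equation}\label{E:taylor}
F(k)=iv\,k\cdot s+\tfrac12Qk\cdot k+O(|k|^3).
\end{equation}

\subsection{Shifting the Brillouin zone}

\begin{lemma}\label{L:invert}
There is $\epsilon_1>0$ such that the following holds if $|\lambda|\le\epsilon_1$ and $0\le\varepsilon\le\epsilon_1$. For all $s\in\bS^{d-1}$, $t\in[0,1]$ and $k\in\cO$ with $(\varepsilon,k)\ne(0,0)$, the operator $L(k_0+k+it\beta)-\lambda+\varepsilon$ is invertible. Moreover,
\begin{equation}\label{E:dom}
\|(L(\zeta+k)-\lambda+\varepsilon)^{-1}\|\le C/q(k),\qquad k\in\cO\setminus\{0\},
\end{equation}
with $C$ independent of $\varepsilon$ and $k$.
\end{lemma}

\begin{proof}
The operator $L(k_0+k)$ is invertible on the compact set $\{k\in\cO:|k|\ge\rho\}$. Since $|\beta|^2\le|\lambda|/c$, both claims hold on this set if $\epsilon_1$ is small. We also take $2\epsilon_1<\epsilon_0$.

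Now let $|k|<\rho$. At the point $k_0+it\beta$, the function $\lambda_j$ has a real value that is at least $\lambda$, and a purely imaginary gradient. Indeed, in Case I these are $E(t\beta_s)$ and $-i\nabla E(t\beta_s)$, and in Case II both vanish. Taylor's formula and \textbf{(P3)} give
\[
\Re\lambda_j(k_0+k+it\beta)\ge\lambda+c|k|^2,
\]
and invertibility follows from \textbf{(P1)}. Taking $t=1$, we get $\Re F(k)\ge c|k|^2$, and so
\[
|F(k)+\varepsilon|\ge|F(k)|\ge c|k|^2 .
\]
By \eqref{E:taylor}, also $v|k\cdot s|\le|F(k)|+C|k|^2\le C'|F(k)|$. Hence $q(k)\le C''|F(k)+\varepsilon|$ in both cases, and \eqref{E:dom} follows from \textbf{(P2)}.
\end{proof}

From now on $\lambda$ is fixed as in the lemma, and constants may depend on it. The \textbf{Floquet transform} of $f\in L^2_{comp}(X)$ is the entire $L^2(M)$-valued function
\[
\widehat f(z)(x)=\sum_{\gamma\in\bZ^d}f(\gamma\cdot x)\,e^{-iz\cdot h(\gamma\cdot x)} .
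\]
For real quasimomenta, this transform extends to a unitary map of $L^2(X)$ onto $L^2(k_0+\cO,(2\pi)^{-d}dk;L^2(M))$, which turns $L$ into multiplication by $L(k)$ \cite{K,KP}. Thus, for $f,g\in L^2_{comp}(X)$ and $\mu\notin\sigma(L)$,
\begin{equation}\label{E:floquet}
\langle(L-\mu)^{-1}f,g\rangle=(2\pi)^{-d}\int_\cO\Phi_\mu(k_0+k)\,dk,
\end{equation}
where
\[
\Phi_\mu(z)=\big((L(z)-\mu)^{-1}\widehat f(z),\widehat g(\bar z)\big).
\]
The function $\Phi_\mu$ is holomorphic wherever $L(z)-\mu$ is invertible. It is $2\pi\bZ^d$-periodic, by \eqref{E:fiber} and the identity $\widehat f(z+2\pi\gamma)=e^{-2\pi i\gamma\cdot h}\widehat f(z)$.

\begin{prop}\label{P:limit}
There is a continuous operator $R:L^2_{comp}(X)\to L^2_{loc}(X)$ such that, for all $f,g\in L^2_{comp}(X)$,
\begin{equation}\label{E:R}
\langle Rf,g\rangle=\lim_{\varepsilon\downarrow0}\langle(L-\lambda+\varepsilon)^{-1}f,g\rangle
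=(2\pi)^{-d}\int_\cO\Phi_\lambda(\zeta+k)\,dk .
\end{equation}
In Case I, $R=(L-\lambda)^{-1}$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ be small. By Lemma \ref{L:invert}, $\Phi_{\lambda-\varepsilon}$ is holomorphic near $\bR^d+it\beta$ for $0\le t\le1$. The $t$-derivative of $\int_\cO\Phi_{\lambda-\varepsilon}(k_0+k+it\beta)\,dk$ is the integral of $i\beta\cdot\nabla_k\Phi_{\lambda-\varepsilon}$, which vanishes by periodicity. So $k_0$ can be replaced by $\zeta$ in \eqref{E:floquet} when $\mu=\lambda-\varepsilon$.

Now let $\varepsilon\downarrow0$, using \eqref{E:dom} and dominated convergence. By \eqref{E:dom} again, the limit is at most $C_K\|f\|\|g\|$ in modulus when $f$ and $g$ are supported in a compact set $K$. It therefore defines $R$. The last claim holds because $\lambda\notin\sigma(L)$ in Case I.
\end{proof}

\subsection{From matrix elements to point values}
Let $G_\lambda$ be the Schwartz kernel of $R$. By the first equality in \eqref{E:R}, $R$ is symmetric and $(L-\lambda)Rf=f$ in the sense of distributions. Hence
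\begin{equation}\label{E:homog}
(L_x-\lambda)G_\lambda(x,y)=0,\qquad(L_y-\lambda)\overline{G_\lambda(x,y)}=0\qquad(x\ne y).
\end{equation}
In particular, $G_\lambda$ is smooth off the diagonal, since there it is annihilated by the elliptic operator $L_x+\overline L_y-2\lambda$ on $X\times X$. Here $\overline Lu=\overline{L\bar u}$.

Fix $\kappa>0$ so small that, for every $x$, the covering map is injective on the ball $B_x$ of radius $\kappa$ about $x$.

\begin{lemma}[Mean value property]\label{L:mean}
There are functions $f_x\in L^2(X)$, $x\in X$, such that $f_x=0$ outside $B_x$, $\sup_x\|f_x\|<\infty$, and
\[
u(x)=\langle u,f_x\rangle
\]
for every solution $u\in L^2(B_x)$ of $(L-\lambda)u=0$ in $B_x$.
\end{lemma}

\begin{proof}
By interior elliptic regularity and Sobolev embedding \cite[Ch.~5, \S11]{Ta}, such a solution is smooth and satisfies $|u(x)|\le C\|u\|_{L^2(B_x)}$. One constant serves for all $x$ in a compact set, and hence for all $x\in X$ by periodicity. The solutions form a closed subspace of $L^2(B_x)$, and the Riesz representation theorem provides $f_x$.
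\end{proof}

Let $d_X(x,y)>2\kappa$. In view of \eqref{E:homog}, we can apply the lemma in each variable:
\begin{equation}\label{E:point}
\begin{split}
\langle Rf_y,f_x\rangle&=\iint G_\lambda(x',y')f_y(y')\overline{f_x(x')}\,dx'dy'\\
&=\int G_\lambda(x,y')f_y(y')\,dy'=G_\lambda(x,y).
\end{split}
\end{equation}

Put $b_x(z)=e^{iz\cdot h(x)}\widehat{f_x}(z)$. This is the function $e^{-iz\cdot(h-h(x))}f_x$, transplanted from $B_x$ to $M$. Since $|h-h(x)|\le C\kappa$ on $B_x$, for every multi-index $\alpha$ we have
\begin{equation}\label{E:b}
\sup_{x\in X}\|\partial_z^\alpha b_x(z)\|_{L^2(M)}\le C_\alpha e^{C|z|}.
\end{equation}
For $z=\zeta$ and $z=\bar\zeta$, the function $u=e^{iz\cdot h}\phi_z$ solves $(L-\lambda)u=0$. So Lemma \ref{L:mean} gives $(\phi_z,b_x(\bar z))=e^{-iz\cdot h(x)}\langle u,f_x\rangle=\phi_z(x)$. By \textbf{(P2)}, it follows that
\begin{equation}\label{E:residue}
\big(P(\zeta)b_y(\zeta),b_x(\bar\zeta)\big)
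=\frac{\phi_\zeta(x)\overline{\phi_{\bar\zeta}(y)}}{(\phi_\zeta,\phi_{\bar\zeta})}=:\Pi(x,y).
\end{equation}

Finally, choose $\theta\in C_c^\infty((-2\pi,2\pi)^d)$ with $\sum_\gamma\theta(k+2\pi\gamma)=1$. Then $\theta=1$ near $0$, and $\supp\theta$ contains no other point of $2\pi\bZ^d$. The integral of a periodic function over $\cO$ equals its integral against $\theta$ over $\bR^d$. Denote the inverse Fourier transform by
\[
m^\vee(\omega)=(2\pi)^{-d}\int_{\bR^d}e^{ik\cdot\omega}m(k)\,dk .
\]
Then \eqref{E:R} and \eqref{E:point} give the exact formula
\begin{equation}\label{E:exact}
G_\lambda(x,y)=e^{i\zeta\cdot a}\,m^\vee(a),\qquad d_X(x,y)>2\kappa,
\end{equation}
valid for any choice of $s$, where
\begin{equation}\label{E:m}
m(k)=\theta(k)\,\big((L(\zeta+k)-\lambda)^{-1}b_y(\zeta+k),\,b_x(\bar\zeta+k)\big).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two auxiliary statements}
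%%%%%%%%%%%%%%%%%%%%%%%%%%

Both statements concern Fourier transforms on $\bR^d$ and do not involve $L$. They are proved in Section 7. Let $s\in\bS^{d-1}$ and $w\in\{1,2\}$, define $\delta_\tau$, $N$ and $q$ as in Notation \ref{N:cases}, and assume $N\ge3$.

\begin{prop}\label{P:scaling}
Let $m$ be a function on $\bR^d\setminus\{0\}$ that vanishes outside a bounded set. Suppose that
\[
m_\tau(k):=\tau^2m(\delta_\tau k),\qquad\tau\ne0,
\]
extends to a smooth function of $(\tau,k)\in\bR\times(\bR^d\setminus\{0\})$. Then $m$ and $m_0$ are $O(1/q)$, the tempered distribution $m_0^\vee$ is continuous away from $0$, and
\[
\big|\ell^{(N-2)/w}\,m^\vee(\ell s)-m_0^\vee(s)\big|\le C_d\,\Lambda/\ell,\qquad\ell>0 .
\]
Here $C_d$ depends only on $d$, and
\[
\Lambda=\sup\{|\partial_\tau^w\partial_k^\alpha m_\tau(k)|:\ \tau\in\bR,\ 1\le|k|\le2,\ |\alpha|\le N\}.
\]
\end{prop}

The second statement records the fundamental solutions of the heat and Laplace operators.

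\begin{lemma}\label{L:model}
Let $Q$ be a real positive definite matrix. For $w=2$, let $v>0$ and $p(k)=iv\,k\cdot s+\frac12Q\cP_sk\cdot\cP_sk$. For $w=1$, let $p(k)=\frac12Qk\cdot k$. Then $(1/p)^\vee$ is continuous near $s$, and
\[
(1/p)^\vee(s)=
\begin{cases}
\dfrac{v^{(d-3)/2}}{(2\pi)^{(d-1)/2}\det(\cP_sQ\cP_s|_{s^\perp})^{1/2}},&w=2,\\[3ex]
\dfrac{\Gamma(\frac{d-2}2)}{2\pi^{d/2}\sqrt{\det Q}\,|Q^{-1/2}s|^{d-2}},&w=1.
\end{cases}
\]
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorems \ref{T:gap} and \ref{T:edge}]
Part i) of Theorem \ref{T:edge} is contained in Proposition \ref{P:limit}. For the asymptotics, we check that Proposition \ref{P:scaling} applies to the function \eqref{E:m}, with $\Lambda$ bounded independently of $s$, $x$ and $y$. We have
\begin{equation}\label{E:mtau}
m_\tau(k)=\big(S(s,\tau,k)\,b_y(\zeta+\delta_\tau k),\,b_x(\bar\zeta+\delta_\tau k)\big),
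\end{equation}
where
\[
S(s,\tau,k)=\tau^2\,\theta(\delta_\tau k)\,(L(\zeta+\delta_\tau k)-\lambda)^{-1}
\]
is understood to be zero if $\delta_\tau k\notin\supp\theta$. By Lemma \ref{L:invert} and \eqref{E:fiber}, the operator-valued function $S$ is smooth in $(s,\tau,k)$ for $\tau\ne0$, $k\ne0$.

Near a point with $\tau=0$ and $k\ne0$, we have $\theta(\delta_\tau k)=1$, and \textbf{(P2)} gives
\[
S(s,\tau,k)=\frac{P(\zeta+\delta_\tau k)}{\tau^{-2}F(\delta_\tau k)}+\tau^2\,T(\zeta+\delta_\tau k,\lambda).
\]
The function $F(\delta_\tau k)$ is smooth in $(s,\tau,k)$. By \eqref{E:taylor} it equals $\tau^2p(k)+O(\tau^3)$, with $p$ as in Lemma \ref{L:model}. By Taylor's formula with integral remainder, the denominator above extends smoothly to $\tau=0$, where its value is $p(k)$. Since $p(k)\ne0$ for $k\ne0$, we conclude that $S$ is smooth on $\bS^{d-1}\times\bR\times(\bR^d\setminus\{0\})$, with $S(s,0,k)=P(\zeta)/p(k)$.

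Thus $m_\tau(k)$ has the required smooth extension, and \eqref{E:residue} shows that
\[
m_0=\Pi(x,y)/p .
\]
For $1\le|k|\le2$, the function $S$ vanishes when $|\tau|\ge2\pi\sqrt d$. So only a compact set of $(s,\tau,k)$ matters for $\Lambda$, and every derivative of $S$ is bounded on this set. By \eqref{E:mtau}, \eqref{E:b} and the Leibniz rule, $\Lambda$ is bounded independently of $s$, $x$ and $y$.

Now take $s=a/|a|$ and $\ell=|a|$. Formula \eqref{E:exact} and Proposition \ref{P:scaling} give
\begin{equation}\label{E:final}
G_\lambda(x,y)=\frac{e^{i\zeta\cdot a}}{|a|^{(N-2)/w}}\Big(\Pi(x,y)\,(1/p)^\vee(s)+O(|a|^{-1})\Big),
\end{equation}
uniformly in $x$ and $y$. The exponent $(N-2)/w$ equals $(d-1)/2$ in Case I and $d-2$ in Case II. By \eqref{E:dist}, $|a|^{-1}=O(d_X(x,y)^{-1})$ at large distances. Inserting the values from Lemma \ref{L:model}, we obtain \eqref{E:gap} and \eqref{E:edge}.
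\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the auxiliary statements}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Proposition \ref{P:scaling}}
The point is to show that $m_\tau^\vee(s)$ is a smooth function of $\tau\in\bR$. By definition, and by continuity when $\tau=0$,
\begin{equation}\label{E:group}
m_\tau(\delta_tk)=t^{-2}m_{t\tau}(k),\qquad t>0 .
\end{equation}
For $k$ in a compact subset of $\bR^d\setminus\{0\}$, $m_\tau(k)$ vanishes when $|\tau|$ is large. In particular it is bounded on $\bR\times\{q=1\}$, and \eqref{E:group} gives $|m_\tau|\le C/q$ for all $\tau$. Therefore $m_\tau\in L^1(\bR^d)$ for $\tau\ne0$. By dominated convergence, $m_\tau\to m_0$ as tempered distributions when $\tau\to0$.

Take a smooth radial function $\chi$, nonincreasing in $|k|$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Put $\psi(k)=-\partial_t\chi(\delta_tk)|_{t=1}$. Then $\psi\ge0$ is supported in $\{1\le|k|\le2\}$, and it depends on $s$ only through a rotation. Since $\psi(\delta_{1/t}k)=t\,\partial_t[\chi(\delta_{1/t}k)]$, we have
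\begin{equation}\label{E:partition}
\int_0^\infty\psi(\delta_{1/t}k)\,\frac{dt}t=1,\qquad k\ne0 .
\end{equation}
Let $\tau\ne0$ and $\omega\ne0$. Insert \eqref{E:partition} into the integral defining $m_\tau^\vee(\omega)$, apply Fubini's theorem, replace $k$ by $\delta_tk$, and use \eqref{E:group}. The result is
\begin{equation}\label{E:W}
m_\tau^\vee(\omega)=W(\tau,\omega):=\int_0^\infty t^{N-3}\,(\psi m_{t\tau})^\vee(\delta_t\omega)\,dt .
\end{equation}

The function $\psi(k)m_\tau(k)$ belongs to $C_c^\infty(\bR\times\bR^d)$, so $(\psi m_\tau)^\vee(\eta)$ is a Schwartz function of $(\tau,\eta)$. Also $N\ge3$, and $|\delta_t\omega|\ge t|\omega|$ for $t\ge1$. Hence the integral in \eqref{E:W}, and each integral obtained from it by differentiating in $\tau$, converges uniformly for $\tau\in\bR$ and $|\omega|$ bounded below. So $W$ is continuous on $\bR\times(\bR^d\setminus\{0\})$ and smooth in $\tau$. Letting $\tau\to0$ in \eqref{E:W} shows that $m_0^\vee=W(0,\cdot)$ away from the origin.

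Integration by parts in $k$ gives $|\partial_\tau^w(\psi m_\tau)^\vee(\eta)|\le C_d\Lambda(1+|\eta|)^{-N}$. As $\delta_ts=t^ws$, it follows that
\[
|\partial_\tau^wW(\tau,s)|\le C_d\Lambda\int_0^\infty\frac{t^{N-3+w}}{(1+t^w)^N}\,dt\le C_d'\Lambda .
\]
If $w=2$, then $\delta_{-1}$ is an orthogonal map that fixes $s$, and $m_{-\tau}=m_\tau\circ\delta_{-1}$. In this case $W(\tau,s)$ is even in $\tau$, so $\partial_\tau W(0,s)=0$. For both values of $w$, Taylor's formula now yields
\[
|W(\tau,s)-W(0,s)|\le C_d'\Lambda|\tau|^w .
\]
Finally, for $\tau>0$ a change of variables gives
\[
W(\tau,s)=m_\tau^\vee(s)=\tau^{2-N}m^\vee(\tau^{-w}s).
\]
Taking $\tau=\ell^{-1/w}$ completes the proof.\qed

\subsection{Proof of Lemma \ref{L:model}}
For a positive definite matrix $A$, the inverse Fourier transform of $e^{-tAk\cdot k/2}$ is the Gaussian
\[
g_t^A(\omega)=\det(2\pi tA)^{-1/2}\,e^{-A^{-1}\omega\cdot\omega/(2t)} .
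\]
If $w=1$, put $U_n=\int_0^ng_t^Q\,dt$. If $w=2$, write $\omega=\omega_1s+\omega'$ with $\omega'\in s^\perp$, let $A=\cP_sQ\cP_s|_{s^\perp}$, and put
\[
U_n(\omega)=v^{-1}g^A_{\omega_1/v}(\omega')\ \text{ for }0<\omega_1<nv,\qquad U_n(\omega)=0\ \text{ otherwise.}
\]
In both cases $U_n\in L^1(\bR^d)$, and
\[
\int_{\bR^d}e^{-ik\cdot\omega}U_n(\omega)\,d\omega=\int_0^ne^{-tp(k)}dt=\frac{1-e^{-np(k)}}{p(k)} .
\]
The right side is bounded by $2/|p|\le C/q$. It tends to $1/p$ almost everywhere as $n\to\infty$, because $\Re p>0$ almost everywhere. Thus $U_n\to(1/p)^\vee$ as distributions. Since $U_n$ increases pointwise to $U_\infty$, monotone convergence gives $(1/p)^\vee=U_\infty$, which is continuous near $s$.

For $w=2$, $U_\infty(s)=v^{-1}\det(2\pi A/v)^{-1/2}$, as claimed. For $w=1$, use $\int_0^\infty t^{-d/2}e^{-b/t}dt=\Gamma(\frac{d-2}2)\,b^{1-d/2}$ with $b=\frac12|Q^{-1/2}s|^2$.\qed

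%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{itemize}
\item The argument bounds every $\tau$-derivative of $W(\tau,s)$ uniformly in $s$, $x$ and $y$. Taylor's formula of higher order therefore extends the bracket in \eqref{E:final} to an expansion of any order in integer powers of $|a|^{-1}$, with coefficients bounded in $(s,x,y)$. In Case I, half-integer powers are absent because $W$ is even in $\tau$. This is why the remainder in Theorem \ref{T:gap} is smaller than in \cite{Kha}. Its order agrees with the one obtained in \cite{MT} below the spectrum in $\bR^d$.

\item Whether the gap is finite plays no role. The lower bound on $L$ served only to number the eigenvalues and to fix the sign of the principal symbol. An edge at the top of a band is therefore covered by applying the same proof to $-L$.

\item As in \cite{Kha}, the energy $\lambda$ in Theorem \ref{T:gap} is fixed, and no uniformity as $\lambda\to0$ is claimed. For convolution equations on $\bZ^d$, the transition between the two regimes is described in \cite{LS}.
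\end{itemize}

\end{document}
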